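\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\cX{\mathcal X}\def\cE{\mathcal E}\def\cS{\mathcal S}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cP{\mathcal P}
\def\sL{\mathsf L}\def\sR{\mathsf R}
\def\on{\operatorname}
\def\Entr{\on{Entr}}\def\Exit{\on{Exit}}\def\Lk{\on{Lk}}
\def\Map{\on{Map}}\def\Hom{\on{Hom}}\def\Fun{\on{Fun}}
\def\PSet{\on{PSet}}\def\PGrp{\on{PGrp}}\def\PS{\on{PS}}
\def\Spc{\on{Spc}}\def\colim{\operatorname*{colim}}
\def\wt{\widetilde}\def\pp{\mathbin{\square}}

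\title{Perverse sheaves of sets and groups on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct perverse sheaves of sets on any Whitney stratified complex manifold. They form a
cartesian closed category whose abelian group objects are the usual perverse sheaves. Its group
objects, the perverse sheaves of nonabelian groups, form a semi-abelian category. They arise in
geometry as perverse fundamental groups of singular holomorphic families. On the disk they are
paracyclic structures on nerves of crossed modules. This answers, in all dimensions, a question
raised for Riemann surfaces by Dyckerhoff, Kapranov and Soibelman.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Contents.}
A local system can take values in sets, in groups, or in any other kind of algebraic object. A
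perverse sheaf \cite{BBD} is linear from the start: it is a complex, with stalks spread over several
degrees. Dyckerhoff, Kapranov and Soibelman \cite{DKS} described perverse sheaves on a Riemann
surface without derived categories, as Milnor sheaves. On the disk these amount to paracyclic
structures on the nerve of a two-term complex. At the end of \cite[\S 4.3]{DKS} they ask what a
paracyclic structure on the nerve of a crossed module means, and whether perverse sheaves of
nonabelian groups can be defined in complex dimension one.

This paper answers both questions, the second for arbitrary dimension and arbitrary stratifications.
It is not enough to let a Milnor sheaf take values in groups. At a nonsingular point such a sheaf
gives a Segal simplicial group that is trivial in degree $0$, and the Eckmann--Hilton argument then
makes the nearby cycles commutative. We construct instead a category of perverse sheaves of
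\emph{sets}, and show that its group objects behave like groups.

\paragraph{Statement of the main results.}
Let $X$ be a complex manifold of dimension $n$ with a complex analytic Whitney stratification. Write
$c(x)$ for the complex codimension of the stratum through $x$. A constructible cosheaf of spaces $W$
has a costalk $W_x$ and a space $\Lk_xW$ of cosections over the link of that stratum. We call $W$ a
\emph{perverse set} if, for every $x$,
\begin{itemize}
\item[$(P^+)$] every homotopy fiber $T$ of $\Lk_xW\to W_x$ has $\wt H_i(T;\ZZ)=0$ for $i<c(x)-1$;
\item[$(P^-)$] the homotopy groups of $W_x$ vanish above degree $c(x)$.
\end{itemize}
A \emph{perverse group} is a group object in perverse sets. We prove the following.
\begin{enumerate}
\item Perverse sets form an ordinary category, which is locally presentable and cartesian closed, and
they form a stack (Theorem \ref{thm:sets}). The abelian group objects in this category are exactly the
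perverse sheaves of abelian groups (Theorem \ref{thm:abelian}).
\item Perverse groups form a semi-abelian category (Theorem \ref{thm:semiab}). This is the main
result, and it is the nonabelian form of the theorem that perverse sheaves form an abelian category.
It provides images, quotients by normal subgroups and the Noether isomorphism theorems. Every local
system of groups on the open stratum has an intermediate extension (Corollary \ref{cor:IC}).
\item A flat proper holomorphic map $f:Y\to X$ of manifolds, with connected fibers and a section, has
a perverse fundamental group and higher perverse homotopy groups. They extend the homotopy groups of
the smooth fibers across the discriminant. If the fibers have dimension $d$, the abelianization of the
perverse fundamental group is ${}^pH^{n+2d-1}(Rf_*\ZZ)$ (Theorems \ref{thm:postnikov} and
\ref{thm:families}).
\end{enumerate}
The corresponding Lie algebras are a familiar object. Under the Riemann--Hilbert correspondence they
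are the Lie algebras in regular holonomic $D$-modules (Corollary \ref{cor:RH}).

\paragraph{Method of proof: perverse cells.}
We assign to an $m$-cell placed on a stratum of codimension $c$ the \emph{perverse dimension} $m-c$.
The cells of perverse dimension at least $k$ generate a factorization system $(\sL_k,\sR_k)$, which
takes the place of the perverse $t$-structure. The difficulty is that $\sL_k$ is not stable under base
change. So it is not clear that products, extensions or kernels of surjections preserve the support
condition, whereas in a triangulated category all this is automatic.

Complex geometry enters at one point. Artin vanishing, applied to the complement of the diagonal in
$X\times X$, shows that perverse dimensions add under products (Theorem \ref{thm:products}). This
uses the smoothness of $X$. We deduce enough base change to prove that fibers and cofibers detect the
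same perverse connectivity (Theorem \ref{thm:fibration}). The results on perverse groups follow from
that theorem.

\paragraph{Paracyclic Segal objects.}
Perverse groups on $X\times(\CC,\{0\})$ are the paracyclic Segal objects in perverse groups on $X$
(Theorem \ref{thm:para}). On the disk they are therefore crossed modules $\partial:\Phi\to\Psi$ with a
derivation $\delta:\Psi\to\Phi$ for which the monodromy
\[
T(g)=\partial(\delta g)\,g
\]
is invertible. For $n$ coordinate hyperplanes they are Loday's $\mathrm{cat}^n$-groups \cite{Lo} with
$n$ commuting paracyclic structures. We do not obtain such a presentation for general
stratifications, and we make no claim about a nonabelian Verdier duality.

\paragraph{Relation to previous work.}
The intersection homotopy groups of Gajer \cite{Ga}, their description by Postnikov truncation of
links \cite{CST}, and the intersection spaces of Banagl \cite{Ba} attach homotopy types to a singular
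space. They are the closest nonlinear constructions known to us, but they do not give a category of
coefficients. Connectivity conditions on links go back to Grothendieck's rectified homotopical depth
\cite{HL}. Proposition \ref{prop:key} is the classical bound on the perverse amplitude of a pullback,
and its application to the diagonal follows the pattern of the connectedness theorems \cite{FL}.
Section \ref{sec:groups} is modelled on the theories of cellular spaces \cite{DF} and of modalities
\cite{ABFJ}, although our classes are not modalities. The normal crossing case is closely related to
the connected $n$-cubes of Brown and Loday \cite{BL}. Derivations of crossed modules were introduced
by Whitehead \cite{Wh}, and paracyclic structures on nerves of categories were studied in \cite{GLS}.

\section{Constructible cosheaves of spaces}

Limits, colimits and fibers of spaces are taken in the $\infty$-categorical sense. Our terminology for
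connectivity is fixed in the Appendix.

\subsection{Entrance paths and links}

Let $X$ be a complex manifold of pure dimension $n$ with a complex analytic Whitney stratification
$\cS$. Let $S_x$ be the stratum through $x$ and $c(x)$ its complex codimension. A map is
\emph{stratified} if it sends each stratum into a stratum. Constructible means locally constant along
the strata, with no finiteness condition on stalks. Let $\cE=\Entr(X)$ be the opposite of the exit
path $\infty$-category $\Exit(X)$ of \cite[A.6]{HA}. We use the following known facts.

\begin{itemize}
\item[(E1)] A morphism $x\to y$ of $\cE$ satisfies $c(x)\le c(y)$, with equality exactly when it is
invertible. The construction $\Entr$ is functorial for stratified maps and preserves products.
\item[(E2)] The functor $V\mapsto\Entr(V)$ takes open covers to colimits \cite[A.7.1]{HA}. A
refinement of the stratification induces a localization functor \cite{PT}.
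\item[(E3)] A small normal slice $N$ at $x$ is a ball in $\CC^{c(x)}$. As a stratified space it is an
open cone with vertex $x$ over a compact link. The point $x$ has a basis of \emph{distinguished}
neighborhoods $V\cong\RR^{2(n-c(x))}\times N$. We have $\Entr(N)\simeq\Entr(V)\simeq\cE_{/x}$, and the
full subcategory $\cE^\circ_{/x}$ of noninvertible arrows corresponds to $\Entr(N\setminus x)$ and to
$\Entr(V\setminus S_x)$. See \cite{GM,AFT,NV}.
\item[(E4)] Constructible sheaves of spaces, or of complexes, are equivalent to functors on
$\Exit(X)$, compatibly with stratified pullback. Sections over an open set $V$ are given by the limit
over $\Exit(V)$. See \cite[A.9.3]{HA} and \cite{PT}.
\end{itemize}

By a \emph{cosheaf} we mean an object of $\cX=\Fun(\cE,\Spc)$, where $\Spc$ is the $\infty$-category
of spaces. Its value $A_x$ at $x$ is the \emph{costalk}, and ``pointwise'' refers to costalks. A space
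is regarded as a constant cosheaf. The \emph{link map} of $A$ at $x$ is
\[
\lambda_x(A):\ \Lk_xA:=\colim_{(w\to x)\in\cE^\circ_{/x}}A_w\longrightarrow A_x .
\]
For $f:A\to B$ there is a relative link map
\[
\lambda_x(f):\ A_x\sqcup_{\Lk_xA}\Lk_xB\longrightarrow B_x .
\]
The functor $\lambda_x$ preserves colimits of arrows and cobase changes. The map $\lambda_x(gf)$ is a
cobase change of $\lambda_x(f)$ followed by $\lambda_x(g)$.

Put $h_x=\Map_\cE(x,-)$. For $m\ge0$ let $\sigma_m$ be the map $S^{m-1}\to *$, with
$S^{-1}=\emptyset$. Pushout products satisfy $\sigma_m\pp\sigma_{m'}\simeq\sigma_{m+m'}$.

\begin{lem}\label{lem:links}
(a) The fiber of $\lambda_z(h_x)$ over $\alpha:x\to z$ is empty if $\alpha$ is invertible, and
contractible otherwise.

(b) If $T$ is the fiber of $\lambda_z(W)$ over a point of $W_z$, then the fiber of
$\lambda_z(W\times\sigma_m)$ over this point is the join $T*S^{m-1}$.
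\end{lem}

\begin{proof}
Colimits of spaces are universal. So the fiber in (a) is the colimit of $\Map_{\cE_{/z}}(\alpha,-)$
over $\cE^\circ_{/z}$. This functor is corepresentable if $\alpha$ is noninvertible, and empty
otherwise by (E1). The fiber in (b) is $S^{m-1}\sqcup_{T\times S^{m-1}}T$.
\end{proof}

\subsection{Perverse cells}

\begin{defi}
Let $k\ge0$. A map $f$ of cosheaves belongs to $\sL_k$ if every $\lambda_x(f)$ is
$(k+c(x))$-cellular, that is, has $(k+c(x)-2)$-connected fibers. It belongs to $\sR_k$ if every $f_x$
has $(k+c(x)-2)$-truncated fibers. The map $h_x\times\sigma_m$ is called a \emph{cell} of
\emph{perverse dimension} $m-c(x)$.
\end{defi}

Thus $\sL_{k+1}\subset\sL_k$ and $\sR_k\subset\sR_{k+1}$.

\begin{prop}\label{prop:fact}
The pair $(\sL_k,\sR_k)$ is a factorization system on $\cX$. The class $\sL_k$ consists of the
transfinite composites of cobase changes of cells of perverse dimension $\ge k$. In particular, its
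members are pointwise $k$-cellular.
\end{prop}

\begin{proof}
Call such composites cell complexes. By the Yoneda lemma, a map has the right lifting property for
the cells of perverse dimension $\ge k$ exactly when it lies in $\sR_k$. It is then right orthogonal
to them. The small object argument factors any $f$ as $rl$, with $l$ a cell complex and $r\in\sR_k$.
The cells in question lie in $\sL_k$ by Lemma \ref{lem:links}. Hence so do all cell complexes, by the
formal properties of $\lambda_x$.

It remains to show that $r$ is an equivalence when $f\in\sL_k$. Assume that $r_w$ is an equivalence
whenever $c(w)<c(x)$. Then $\lambda_x(f)=r_x\circ\lambda_x(l)$, so $r_x$ is $(k+c(x))$-cellular by
cancellation. Its fibers are also $(k+c(x)-2)$-truncated, so it is an equivalence.
\end{proof}

\begin{rem}
On $(\CC,\{0\})$, an entrance path from $1$ to $0$ gives a map $h_0\to h_1$. The base change of
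$h_1\times\sigma_1\in\sL_1$ along this map is $h_0\times\sigma_1$, which is not in $\sL_1$.
\end{rem}

\begin{defi}
A cosheaf $W$ has \emph{depth} $\ge d$ if, for every $x$, every fiber $T$ of $\lambda_x(W)$ satisfies
$\wt H_i(T;\ZZ)=0$ for $i<d+c(x)-1$. Here $\wt H_{-1}(\emptyset)=\ZZ$. We call $W$ \emph{connective}
if it has depth $\ge0$, which is condition $(P^+)$. Connective cosheaves span a full subcategory
$\cX^+\subset\cX$.
\end{defi}

\begin{lem}\label{lem:susp}
Let $m\ge1$ and $d+m\ge0$. Then $W$ has depth $\ge d$ if and only if $W\times\sigma_m\in\sL_{d+m}$.
\end{lem}

\begin{proof}
The join $T*S^{m-1}$ is the $m$-fold unreduced suspension of $T$. A connected suspension has free
fundamental group. So, by the Hurewicz theorem, a suspension is $j$-connected exactly when its reduced
homology vanishes in degrees $\le j$. Now apply Lemma \ref{lem:links}(b).
\end{proof}

\subsection{Pullbacks and products}

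Recall that a constructible complex $F$ lies in ${}^pD^{\ge0}$ if $\mathcal H^j(i_S^!F)=0$ for
$j<-\dim S$ and every stratum $S$. We use Artin vanishing in the form of
\cite[Theorem 10.3.8]{KS}: \emph{if $F\in{}^pD^{\ge0}$ is a bounded constructible complex on a Stein
manifold $U$, then $H^j_c(U;F)=0$ for $j<0$.} No finiteness of the stalks is required.

\begin{prop}\label{prop:key}
Let $g:X'\to X$ be a stratified holomorphic map of Whitney stratified complex manifolds. Then
$g^*h_x$ has depth $\ge-c(x)$ for every $x\in X$.
\end{prop}

\begin{proof}
Fix $z'\in X'$, put $z=g(z')$ and $r=c(z')$, and let $T$ be the fiber of $\lambda_{z'}(g^*h_x)$ over
$\alpha:x\to z$. We must show that $\wt H_i(T)=0$ for $i<r-c(x)-1$.

\textbf{Step 1.} Choose a distinguished neighborhood $V$ of $z$, a coordinate ball $V'\subset V$
around $z$, and a normal slice $N$ at $z'$ with $g(N)\subset V'$. By (E3), $\alpha$ is an object of
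$\Entr(V)$ lying on a stratum of codimension $c(x)$. Let $h$ be the cosheaf on $V$ that it
corepresents. Then $h(z)\simeq*$, and universality of colimits gives
\[
T\simeq\colim_{\Entr(N\setminus z')}g^*h .
\]
By (E4), the cochain complexes $C^*(h(w);\QQ/\ZZ)$ form a constructible complex $K$ on $V$, in
nonnegative degrees. As $N$ is a cone, $R\Gamma_c(N;g^*K)$ is the fiber of
$R\Gamma(N;g^*K)\to R\Gamma(N\setminus z';g^*K)$. Therefore
\[
H^j_c(N;g^*K)\cong\wt H^{j-1}(T;\QQ/\ZZ)=\Hom(\wt H_{j-1}(T),\QQ/\ZZ).
\]
It suffices to prove that this group vanishes for $j<r-c(x)$.

\textbf{Step 2.} For $w\in S\cap V$, the stalk $(i_S^!K)_w$ is the relative cochain complex of
$\lambda_w(h)$. By Lemma \ref{lem:links}(a) it vanishes unless $c(w)=c(x)$, and in that case it lies
in nonnegative degrees. Hence $K[n-c(x)]\in{}^pD^{\ge0}$. Replacing $K$ by $\tau_{\le q}K$ with
$q>n+r$ changes neither this property nor the groups to be computed. So we may assume that $K$ is
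bounded.

Let $K'$ be the pullback of $K$ to $N\times V'$, and put $t=r+n-c(x)$. Then $K'[t]\in{}^pD^{\ge0}$.
Thus $H^j_c(U;K')=0$ for $j<t$ and every Stein open set $U\subset N\times V'$.

\textbf{Step 3.} The complement $U_0$ of the graph $\Gamma\subset N\times V'$ of $g$ is the union of
the $n$ open sets $\{(u,w):w_i\ne g_i(u)\}$. These sets and their intersections are Stein. The
Mayer--Vietoris spectral sequence gives $H^j_c(U_0;K')=0$ for $j<t-n+1$. The exact sequence
\[
H^j_c(N\times V';K')\longrightarrow H^j_c(\Gamma;K')\longrightarrow H^{j+1}_c(U_0;K')
\]
shows that $H^j_c(N;g^*K)=H^j_c(\Gamma;K')$ vanishes for $j<t-n=r-c(x)$.
\end{proof}

\begin{thm}\label{thm:products}
Let $j\ge0$ and $k\ge1$.
\begin{itemize}
\item[(a)] Pullback along a stratified holomorphic map preserves $\sL_k$ and connective cosheaves.
\item[(b)] If $u\in\sL_j$ and $v\in\sL_k$, then $u\pp v\in\sL_{j+k}$.
\item[(c)] If $W$ is connective and $v\in\sL_k$, then $W\times v\in\sL_k$.
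\item[(d)] The subcategory $\cX^+$ is closed under finite products and colimits. If $W\to W'$ lies in
$\sL_0$ and $W$ is connective, then so is $W'$.
\item[(e)] The $\infty$-category $\cX^+$ is presentable. Its inclusion in $\cX$ has a right adjoint
$\kappa$, and the counit $\kappa W\to W$ lies in $\sR_0$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{prop:fact}, the assertions about $\sL_j$ and $\sL_k$ in (a)--(c) can be checked on
cells. By Lemma \ref{lem:susp}, $W$ is connective exactly when $W\times\sigma_1\in\sL_1$.

(a) If $m\ge k+c(x)$, then $g^*h_x\times\sigma_m\in\sL_k$ by Proposition \ref{prop:key} and Lemma
\ref{lem:susp}. The second assertion follows from the first.

(b) The cosheaf $h_x\times h_y$ is the pullback of $h_{(x,y)}$ along the diagonal $X\to X\times X$. So
it has depth $\ge-c(x)-c(y)$. The pushout product of the cells $h_x\times\sigma_m$ and
$h_y\times\sigma_{m'}$ is $h_x\times h_y\times\sigma_{m+m'}$. Since $m'\ge1$, Lemma \ref{lem:susp}
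applies.

(c) By (b), the pushout product of $h_x\times\sigma_{c(x)}\in\sL_0$ and $W\times\sigma_1\in\sL_1$ lies
in $\sL_1$. It equals $W\times h_x\times\sigma_{c(x)+1}$, so $W\times h_x$ has depth $\ge-c(x)$. Hence
$W\times h_x\times\sigma_m\in\sL_k$ for $m\ge k+c(x)$.

(d) The final object is connective by (a), applied to the map to a point. Binary products are covered
by (c). The functor $W\mapsto W\times\sigma_1$ preserves colimits, and $\sL_1$ is closed under them.
Finally, for $u:W\to W'$ in $\sL_0$, the map $W'\times\sigma_1$ is a cobase change of
$W\times\sigma_1$ followed by $u\pp\sigma_1\in\sL_1$.

(e) The class $\sR_1$ is closed under filtered colimits, so the functor sending $W$ to the
$\sR_1$-factor of $W\times\sigma_1$ is accessible. The subcategory $\cX^+$ is the preimage of the
equivalences under this functor, hence is accessible \cite[5.4.6.6]{HTT}. By (d) it is presentable and
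$\kappa$ exists. Factor the counit as $\kappa W\to Z\to W$ using $(\sL_0,\sR_0)$. Then $Z$ is
connective, so $Z\to W$ lifts to $\kappa W$. By the universal property of $\kappa W$, this exhibits the
counit as a retract of $Z\to W$.
\end{proof}

\section{Perverse sets and perverse groups}\label{sec:groups}

\subsection{The category of perverse sets}

\begin{defi}
A \emph{perverse set} is a connective cosheaf $W$ with $(W\to*)\in\sR_2$; the latter is condition
$(P^-)$. Perverse sets span a full subcategory $\PSet(X)\subset\cX$. We write $\PGrp(X)$ for the
category of its group objects.
\end{defi}

Let $W\to\tau W\to*$ be the $(\sL_2,\sR_2)$-factorization. By Theorem \ref{thm:products}(d), the
functor $\tau$ restricts to a left adjoint of the inclusion $\PSet(X)\subset\cX^+$.

\begin{thm}\label{thm:sets}
\begin{itemize}
\item[(a)] $\PSet(X)$ is equivalent to an ordinary category. It is closed under finite products in
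$\cX$, locally presentable and cartesian closed.
\item[(b)] The categories $\PSet(V)$, for open $V\subset X$, form a stack. For the trivial
stratification, perverse sets are local systems of sets.
\item[(c)] For a stratified holomorphic map $g:X'\to X$, the functor $\tau g^*:\PSet(X)\to\PSet(X')$
preserves finite products and colimits. For a refinement of the stratification it is fully faithful.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $W,W'$ be perverse sets. The map $W\times\sigma_2$ lies in $\sL_2$, so it is orthogonal to
$W'\to*$. Thus $\Map(W,W')$ is equivalent to its free loop space by the inclusion of constant loops,
and is discrete. Closure under products follows from Theorem \ref{thm:products}(d). The subcategory
$\PSet(X)\subset\cX^+$ is reflective and closed under filtered colimits, hence presentable.

For connective $W,W'$, the map $W\times W'\to\tau W\times\tau W'$ lies in $\sL_2$ by Theorem
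\ref{thm:products}(c). So $\tau$ preserves finite products on $\cX^+$. Colimits in $\PSet(X)$ are
obtained by applying $\tau$ to colimits in $\cX$. Therefore the product with a fixed perverse set
preserves colimits, and has a right adjoint.

(b) Cosheaves satisfy descent by (E2), and $(P^\pm)$ are local conditions by (E3). If $c(x)=0$, then
$(P^+)$ is vacuous and $(P^-)$ says that $W_x$ is a set.

(c) The functor $g^*$ preserves products, colimits, connective cosheaves and $\sL_2$. This gives the
first assertion. A refinement can only increase $c$, so in that case $g^*$ preserves $(P^-)$. It is
fully faithful by (E2).
\end{proof}

\subsection{Classifying spaces}

Let $\cX_*$ be the $\infty$-category of pointed cosheaves. The \emph{fiber} of a map to a pointed
cosheaf is taken over the base point. For $k\ge1$ put
\[
\cC_k=\{B\in\cX_*\ :\ (*\to B)\in\sL_k\}.
\]
Objects of $\cC_1$ are pointwise connected and connective. The full subcategory $\cC_1\subset\cX_*$ is
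closed under colimits, and all its morphisms lie in $\sL_1$ by cancellation. The
$(\sL_1,\sR_1)$-factorization $*\to\rho A\to A$ defines a right adjoint $\rho:\cX_*\to\cC_1$ of the
inclusion.

\begin{lem}\label{lem:basechange}
Let $B$ be pointed and pointwise connected, and let $k\ge1$.
\begin{itemize}
\item[(a)] If $E\to B$ has connective fiber, then base change along $E\to B$ sends maps over $B$ that
lie in $\sL_k$ to maps in $\sL_k$.
\item[(b)] If $\Omega B$ is connective, then a map over $B$ lies in $\sL_k$ if and only if the induced
map of fibers does.
\end{itemize}
\end{lem}

\begin{proof}
(a) Base change preserves colimits, so it suffices to treat a cell $h_x\times\sigma_m$ over $B$. The
map $h_x\to B$ is a point of the connected space $B_x$, so it is homotopic to the constant map. The
base change of the cell is therefore its product with the fiber. Apply Theorem \ref{thm:products}(c).

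(b) Necessity is (a) for $*\to B$. Conversely, factor the given map as $rl$ with $l\in\sL_k$ and
$r\in\sR_k$. On fibers, $l$ induces a map in $\sL_k$. So $r$ induces a map in $\sL_k\cap\sR_k$, that
is, an equivalence. Since $B$ is pointwise connected, $r$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:deloop}
A pointed and pointwise connected cosheaf $B$ lies in $\cC_1$ if and only if $\Omega B$ is connective.
\end{prop}

\begin{proof}
Put $G=\Omega B$ and suppose $B\in\cC_1$. Both $\kappa$ and the inclusion $\cX^+\subset\cX$ preserve
finite products. So $\kappa G$ is a group object, and $\kappa G\to G$ is a homomorphism lying in
$\sR_0$. If a homomorphism has $j$-truncated fibers, then its map of classifying spaces has
$(j+1)$-truncated fibers. Hence $\mathbf B(\kappa G)\to\mathbf BG=B$ lies in $\sR_1$. By orthogonality
to $*\to B$, it has a pointed section. Thus $G$ is a retract of $\kappa G$, and is connective.

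Conversely, let $G$ be connective, and let $G\to Z\to*$ be the $(\sL_1,\sR_1)$-factorization. Then $Z$
is pointed and connective. The map $Z\times\sigma_1\in\sL_1$ is orthogonal to $Z\to*$, so any two maps
$Z\to Z$ are homotopic. Comparing the identity with the constant map gives $Z\simeq*$, so $G\to*$ lies
in $\sL_1$. This is the map of fibers induced by $*\to B$, viewed as a map over $B$. Apply Lemma
\ref{lem:basechange}(b).
\end{proof}

Consequently $G\mapsto\mathbf BG$ identifies $\PGrp(X)$ with
\begin{equation}\label{eq:P}
\cP=\{B\in\cC_1\ :\ B_x\text{ is $(c(x)+1)$-truncated for all }x\}.
\end{equation}
The $(\sL_3,\sR_3)$-factorization $B\to P_1B\to*$ gives a left adjoint $P_1:\cC_1\to\cP$ of the
inclusion. In particular, the inclusion $\cP\subset\cC_1$ preserves limits.

\begin{cor}\label{cor:split}
Let $p:E\to B$ be a pointed map with fiber $F$, and let $B\in\cC_1$.
\begin{itemize}
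\item[(a)] If $F\in\cC_1$, then $E\in\cC_1$.
\item[(b)] If $E\in\cC_1$ and $p$ has a pointed section, then $F\in\cC_1$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The map $F\to E$ is the base change of $*\to B$ along $p$, so it lies in $\sL_1$ by Lemma
\ref{lem:basechange}(a). (b) The section is a map over $B$ lying in $\sL_1$, and it induces $*\to F$ on
fibers. Apply Proposition \ref{prop:deloop} and Lemma \ref{lem:basechange}(b).
\end{proof}

\begin{cor}\label{cor:groupoid}
Let $Z_\bullet$ be a groupoid object of $\cC_1$, with colimit $Q\in\cC_1$. Then $Z_\bullet$ is the
\v Cech nerve of $Z_0\to Q$, formed in $\cX_*$. The fiber of $Z_0\to Q$ lies in $\cC_1$, and the fiber
of $Z_1\to Z_0\times Z_0$ is $\Omega Q$.
\end{cor}

\begin{proof}
The groupoid conditions assert that certain squares are pullbacks in $\cC_1$, along maps $Z_i\to Z_0$
that have sections. By Corollary \ref{cor:split}, the corresponding pullbacks in $\cX_*$ lie in
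$\cC_1$. So the two kinds of pullback agree, and $Z_\bullet$ is a groupoid object of $\cX$. It is
therefore effective. The fiber of $Z_0\to Q$ is that of the split map $Z_1\to Z_0$. The map
$Z_1\to Z_0\times Z_0$ is a base change of the diagonal of $Q$.
\end{proof}

\subsection{The fibration theorem}

For a pointed cosheaf $F$, the map $\lambda_x(*\to F)$ has the form $\wt\Lk_xF\to F_x$, where
$\wt\Lk_xF$ is the colimit over $\cE^\circ_{/x}$ formed in pointed spaces. Let $F^x$ denote its
cofiber. Then $\lambda_x(F\to*)$ is the map $F^x\to*$.

\begin{lem}\label{lem:cofiber}
If $F\in\cC_k$, then every $F^x$ is $(k+c(x)-1)$-connected; equivalently, $(F\to*)\in\sL_{k+1}$. The
converse holds if $F$ is pointwise simply connected.
\end{lem}

\begin{proof}
The cofiber of an $m$-cellular map is $(m-1)$-connected. A pointed colimit of simply connected spaces
is simply connected, so the converse follows from the relative Hurewicz theorem.
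\end{proof}

Without simple connectivity the converse fails, since a subgroup may be proper and still have the whole
group as its normal closure. This is why the case $k=1$ below needs a separate argument.

\begin{thm}\label{thm:fibration}
Let $k\ge1$. A morphism $p:E\to B$ of $\cC_1$ lies in $\sL_{k+1}$ if and only if its fiber $F$ lies in
$\cC_k$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:deloop} and Lemma \ref{lem:basechange}(b), we have $p\in\sL_{k+1}$ exactly
when $(F\to*)\in\sL_{k+1}$. Lemma \ref{lem:cofiber} now gives the ``if'' part. It also gives the
``only if'' part for $k\ge2$, because $F\to*$ is then pointwise $3$-cellular, so that $F$ is pointwise
simply connected.

It remains to treat $p\in\sL_2$. Apply the right adjoint $\rho$ to the \v Cech nerve of $p$. This
gives a groupoid object $Z_\bullet$ of $\cC_1$, augmented to $B$, with $Z_0=E$. Let $Q$ be its colimit,
so that $p$ factors as
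\[
E\longrightarrow Q\overset{q}{\longrightarrow}B .
\]
By Corollary \ref{cor:groupoid}, the fiber $F'$ of $E\to Q$ lies in $\cC_1$. By the ``if'' part,
$E\to Q$ lies in $\sL_2$. Hence $q\in\sL_2$ by cancellation, and the fiber $D$ of $q$ is pointwise
connected.

The map $F'\to F$ is a base change of the counit
\[
E\times_QE=Z_1=\rho(E\times_BE)\longrightarrow E\times_BE ,
\]
so it lies in $\sR_1$. The fiber sequence $F'\to F\to D$ identifies its fiber with $\Omega D$. Thus
$\Omega D_x$ is $(c(x)-1)$-truncated, and $D_x$ is $c(x)$-truncated. This means that $q\in\sR_2$. So
$q$ is an equivalence, and $F\simeq F'\in\cC_1$.
\end{proof}

\begin{cor}\label{cor:loops}
Let $k\ge1$, and let $B$ be pointed and pointwise connected. Then $B\in\cC_{k+1}$ if and only if
$\Omega B\in\cC_k$.
\end{cor}

\begin{proof}
Either condition implies $B\in\cC_1$, the second by Proposition \ref{prop:deloop}. Apply the theorem
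to $*\to B$.
\end{proof}

\subsection{Exactness of the category of perverse groups}

A category is \emph{semi-abelian} \cite{JMT} if it has a zero object, finite limits and finite
colimits, and satisfies three conditions:
\begin{itemize}
\item[(S1)] Every morphism is a regular epimorphism followed by a monomorphism, and regular
epimorphisms are stable under base change.
\item[(S2)] Every equivalence relation is a kernel pair.
\item[(S3)] A morphism between split epimorphisms is invertible if it is invertible on targets and on
kernels.
\end{itemize}

\begin{thm}\label{thm:semiab}
The category $\PGrp(X)$ is semi-abelian. A homomorphism is a regular epimorphism, respectively a
monomorphism, if and only if its map of classifying spaces lies in $\sL_2$, respectively in $\sR_2$.
\end{thm}

\begin{proof}
Group objects in a locally presentable category form a pointed, complete and cocomplete category. We
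work in the model $\cP$ of \eqref{eq:P}. Note that a limit in $\cX_*$ of objects of $\cP$ is the limit
in $\cP$ whenever it lies in $\cC_1$.

(S1) Let $p:E\to B$ be a morphism of $\cP$ lying in $\sL_2$, and let $B'\to B$ be any morphism of
$\cP$. The fiber of $p$ lies in $\cC_1$ by Theorem \ref{thm:fibration}. By Corollary
\ref{cor:split}(a), the pullback $E\times_BB'$ formed in $\cX_*$ lies in $\cP$. Its projection to $B'$
lies in $\sL_2$, again by Theorem \ref{thm:fibration}. In particular the \v Cech nerve of $p$ lies in
$\cP$. Its colimit in $\cX_*$ is $B$. As $\cP$ is an ordinary category, $p$ is the coequalizer of its
kernel pair.

Next let $E\to B$ be a morphism of $\cP$ lying in $\sR_2$. Its diagonal $E\to E\times_BE$ lies in
$\sR_1$, so it is orthogonal to $*\to A$ for every $A\in\cP$. Hence $E\to B$ is a monomorphism of
$\cP$.

For any morphism of $\cP$, the middle term of the $(\sL_2,\sR_2)$-factorization lies in $\cP$. We have
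thus factored it as a regular epimorphism followed by a monomorphism. Such factorizations are unique.
This proves the last assertion of the theorem, and with it (S1).

(S2) The nerve $Z_\bullet$ of an equivalence relation in $\cP$ is a groupoid object of $\cC_1$. Let $Q$
be its colimit. The monomorphism $Z_1\to Z_0\times Z_0$ lies in $\sR_2$. By Corollary
\ref{cor:groupoid} its fiber is $\Omega Q$, so $Q_x$ is $(c(x)+1)$-truncated. Thus $Q\in\cP$, and $Z_1$
is the kernel pair of $Z_0\to Q$.

(S3) By Corollary \ref{cor:split}(b), the kernel of a split epimorphism is its fiber in $\cX_*$. A map
of fibrations over connected spaces is an equivalence if it is so on the bases and on the fibers. Apply
this to each costalk.
\end{proof}

\begin{cor}[Intermediate extension]\label{cor:IC}
Let $j:V\to X$ be an open union of strata and $G_V\in\PGrp(V)$. Up to unique isomorphism, there is
exactly one extension $G\in\PGrp(X)$ of $G_V$ such that no proper subgroup of $G$ restricts to $G_V$,
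and no nontrivial normal subgroup of $G$ is trivial on $V$.
\end{cor}

\begin{proof}
The subcategory $\Entr(V)\subset\cE$ is full, and $j^*$ preserves all the classes $\sL_k$ and $\sR_k$.
Pointed left Kan extension preserves $\cC_1$, since its right adjoint $j^*$ preserves $\sR_1$.
Following it by $P_1$ gives a left adjoint $j_!$ of $j^*:\PGrp(X)\to\PGrp(V)$. Right Kan extension is
extension by a point, and following it by $\rho$ gives a right adjoint $j_*$. Both restrict to the
identity on $V$.

Any extension $G$ comes with maps $j_!G_V\to G\to j_*G_V$, whose composite is independent of $G$. By
adjunction, the image of the first map is the smallest subgroup restricting to $G_V$. The kernel of the
second is the largest normal subgroup trivial on $V$. In a semi-abelian category a map with trivial
kernel is a monomorphism. So the two conditions say that $G$ is the image of $j_!G_V\to j_*G_V$.
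\end{proof}

\section{Comparison with perverse sheaves}

\subsection{Abelian objects}

Let $R$ be a commutative ring, and let $\PS(X;R)$ be the category of $\cS$-constructible perverse
sheaves of $R$-modules. Put $\cD=\Fun(\cE,D(R))$, with homological grading. We use covariant Verdier
duality: the functor $F\mapsto R\Gamma_c(-;F)$ is an equivalence between constructible sheaves and
constructible cosheaves with values in $D(R)$, and the latter form the $\infty$-category $\cD$. See
\cite[5.5.5.1]{HA} and \cite[\S\S 3--4]{Vo}, which applies to Whitney stratifications by \cite{NV}. We
normalize the equivalence $F\leftrightarrow M$ by
\begin{equation}\label{eq:verdier}
\colim_{\Entr(V)}M\simeq R\Gamma_c(V;F)[n].
\end{equation}
For a distinguished neighborhood $V$ of $x\in S$ this gives
\[
M_x\simeq(i_S^!F)_x[n-2\dim S],\qquad \on{cofib}(\Lk_xM\to M_x)\simeq F_x[n-2\dim S].
\]
So the perverse $t$-structure takes the following form. We have $M\in\cD_{\ge0}$ if the displayed
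cofiber lies in degrees $\ge c(x)$ for all $x$. We have $M\in\cD_{\le0}$ if $M_x$ lies in degrees
$\le c(x)$ for all $x$. The heart is $\PS(X;R)$, and we write ${}^pH_k={}^pH^{-k}$.

By induction on $c(x)$, objects of $\cD_{\ge0}$ take values in $D(R)_{\ge0}$. For any $M$ with values
in $D(R)_{\ge0}$, let $UM\in\cX$ be the underlying cosheaf of spaces. The left adjoint of $U$ is the
functor of chains $W\mapsto R[W]$. It sends $\cX^+$ into $\cD_{\ge0}$, by the Serre spectral sequence
of the link maps.

\begin{thm}\label{thm:abelian}
The category of $R$-module objects in $\PSet(X)$ is equivalent to $\PS(X;R)$. In particular, commutative
perverse groups are the same as perverse sheaves of abelian groups. For connective $W$, the free
$R$-module on $\tau W$ is ${}^pH_0R[W]$.
\end{thm}

\begin{proof}
An $R$-module object is a product preserving functor from the algebraic theory of $R$-modules. Such
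functors with values in $\Spc$ form $D(R)_{\ge0}$, by \cite[5.5.9.3]{HTT} and the Dold--Kan
correspondence. So $R$-modules in $\PSet(X)$ are the functors $M:\cE\to D(R)_{\ge0}$ with
$UM\in\PSet(X)$. Condition $(P^-)$ says that $M\in\cD_{\le0}$. It remains to prove that
\begin{equation}\label{eq:U}
UM\text{ is connective}\iff M\in\cD_{\ge0}.
\end{equation}
Put $F=U(M[k])$ with $k>n+1$. By Proposition \ref{prop:deloop} and Corollary \ref{cor:loops}, $UM$ is
connective exactly when $F\in\cC_k$. By Lemma \ref{lem:cofiber} and the Hurewicz theorem, this holds
exactly when every spectrum $\Sigma^\infty F^x$ lies in degrees $\ge k+c(x)$. By the Freudenthal
theorem, the fiber of $\Sigma^\infty F\to M[k]$ lies pointwise in degrees $\ge2k$. Hence so does the
fiber of
\[
\Sigma^\infty F^x\longrightarrow\on{cofib}(\Lk_xM\to M_x)[k].
\]
Since $k+c(x)<2k$, this proves \eqref{eq:U}. The last assertion follows from the adjunctions
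$\Map(\tau W,UM)\simeq\Map(R[W],M)\simeq\Hom({}^pH_0R[W],M)$ for $M$ in the heart.
\end{proof}

\subsection{Lie algebras and the Riemann--Hilbert correspondence}

Let $\otimes$ be the pointwise derived tensor product on $\cD$.

\begin{prop}\label{prop:tensor}
The subcategory $\cD_{\ge0}$ is closed under $\otimes$. The resulting tensor product
$M\otimes^pN={}^pH_0(M\otimes N)$ on $\PS(X;R)$ represents $R$-bilinear maps of perverse sets, and
likewise for several factors.
\end{prop}

\begin{proof}
By \eqref{eq:U}, the bar resolution presents any $M\in\cD_{\ge0}$ as a colimit of objects $R[W]$ with
$W$ connective. Since $R[W]\otimes R[W']\simeq R[W\times W']$, the first assertion follows from Theorem
\ref{thm:products}(d).

The natural map $UM\times UN\to U(M\otimes N)$ induces a map from $\Hom(M\otimes^pN,P)$ to the set of
bilinear maps $M\times N\to P$. It is bijective for free modules $M,N$, by Theorem \ref{thm:abelian}.
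Both sides send colimits in $M$ and in $N$ to limits; for the second side this uses that $\PSet(X)$ is
cartesian closed. Every module is a coequalizer of free ones, so the map is always bijective. The same
proof applies to any number of factors.
\end{proof}

A perverse group is \emph{nilpotent} if it satisfies the commutator identity of some nilpotency class.
It is \emph{uniquely divisible} if all power maps $g\mapsto g^m$, $m\ge1$, are invertible.

\begin{cor}\label{cor:RH}
(a) Uniquely divisible nilpotent perverse groups are equivalent to nilpotent Lie algebras in
$(\PS(X;\QQ),\otimes^p)$.

(b) Lie algebras in $(\PS(X;\CC),\otimes^p)$ with finite-dimensional stalks are equivalent to regular
holonomic $D_X$-modules that have an $\cS$-constructible solution complex and carry an
$\mathcal O_X$-bilinear Lie bracket on which vector fields act by derivations.
\end{cor}

\begin{proof}
(a) The Baker--Campbell--Hausdorff formula identifies the algebraic theory of uniquely divisible groups
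of class $\le s$ with that of rational Lie algebras of class $\le s$ \cite{La}. Take models in
$\PSet(X)$, and apply Theorem \ref{thm:abelian} and Proposition \ref{prop:tensor}.

(b) By (E4), pointwise linear duality is a tensor anti-equivalence from the objects of $\cD$ with
finite-dimensional values to constructible complexes with finite-dimensional stalks. It sends the heart
to the complexes $K$ with $K[n]$ perverse. The solution functor is an anti-equivalence from regular
holonomic complexes to constructible ones. It sends $\otimes^L_{\mathcal O}$ to $\otimes_\CC$, and
identifies modules with the complexes $K$ for which $K[n]$ is perverse \cite{KS2}. Compose the two
anti-equivalences.
\end{proof}

\begin{exa}
Stratify $\CC^2$ by the coordinate axes $H_1,H_2$. The classifying space of $\ZZ_{H_i}[1]$ has costalk
$K(\ZZ,2)$ along $H_i$ and is trivial elsewhere. The coproduct of these two perverse groups is obtained
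by applying $P_1$ to the wedge. This replaces the costalk $K(\ZZ,2)\vee K(\ZZ,2)$ at the origin by its
$3$-type, which has $\pi_3=\ZZ$. So the coproduct is an extension of
$\ZZ_{H_1}[1]\oplus\ZZ_{H_2}[1]$ by the skyscraper sheaf $\ZZ$. It differs from the product, hence is
not commutative, although it is trivial on the open stratum.
\end{exa}

\section{Perverse homotopy groups}

\subsection{The Postnikov tower}

For $B\in\cC_1$ and $k\ge0$, let $B\to P_kB\to*$ be the $(\sL_{k+2},\sR_{k+2})$-factorization. The
$P_kB$ form a tower in $\cC_1$, with $P_0B\simeq*$ by Lemma \ref{lem:cofiber}. For $k\ge1$, let $F_k$
be the fiber of $P_kB\to P_{k-1}B$, and put ${}^p\pi_k(B)=\Omega^kF_k$.

\begin{thm}\label{thm:postnikov}
\begin{itemize}
\item[(a)] ${}^p\pi_1(B)$ is a perverse group, and ${}^p\pi_k(B)$ is a perverse sheaf of abelian groups
for $k\ge2$. On an open stratum, ${}^p\pi_k(B)$ is the local system $x\mapsto\pi_k(B_x)$.
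\item[(b)] (Whitehead) A morphism of $\cC_1$ inducing isomorphisms on all ${}^p\pi_k$ is an
equivalence.
\item[(c)] (van Kampen) The functor ${}^p\pi_1:\cC_1\to\PGrp(X)$ preserves colimits.
\item[(d)] (Hurewicz) The abelianization of ${}^p\pi_1(B)$ is ${}^pH_1\wt\ZZ[B]$, where $\wt\ZZ[B]$
denotes reduced chains.
\end{itemize}
\end{thm}

\begin{proof}
(a) The map $P_kB\to P_{k-1}B$ lies in $\sL_{k+1}$ by cancellation, so $F_k\in\cC_k$ by Theorem
\ref{thm:fibration}. Its costalks are $(k+c(x))$-truncated. By Corollary \ref{cor:loops} and
Proposition \ref{prop:deloop}, $\Omega^kF_k$ is a perverse group. It is commutative for $k\ge2$, so
Theorem \ref{thm:abelian} applies. Where $c(x)=0$, the tower is the usual Postnikov tower of $B_x$.

(b) The cosheaf $F_k$ is pointwise $(k-1)$-connected. So the morphism induces equivalences on all
$F_k$, and by induction on all $P_kB$. The map $B\to P_kB$ is pointwise $(k+2)$-cellular, and $k$ is
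arbitrary.

(c) Under \eqref{eq:P}, the functor ${}^p\pi_1$ is the left adjoint $P_1$.

(d) We have $\wt\ZZ[B]\in\cD_{\ge1}$ by Lemma \ref{lem:cofiber}. For $M\in\PS(X;\ZZ)$ we obtain
\[
\Hom({}^p\pi_1(B),UM)\simeq\Map_*(B,U(M[1]))\simeq\Map(\wt\ZZ[B],M[1])
\simeq\Hom({}^pH_1\wt\ZZ[B],M).\qedhere
\]
\end{proof}

\subsection{Holomorphic families}

Let $f:Y\to X$ be a proper holomorphic map from a complex manifold of pure dimension $n+d$. Choose
$\cS$ so that $f$ is topologically locally trivial over each stratum, which is possible by Thom's
isotopy lemma \cite{GM}. For a stratum $S$ of codimension $c(S)$, let $b(S)$ be the complex codimension
of $f^{-1}(S)$ in $Y$.

\begin{thm}\label{thm:families}
There is a cosheaf $\Pi(f)$ with $\colim_{\Entr(V)}\Pi(f)\simeq f^{-1}(V)$ for open $V\subset X$.
\begin{itemize}
\item[(a)] If $2b(S)\ge c(S)$ for all strata, then $\tau\Pi(f)$ is a perverse set, and the free abelian
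group on it is ${}^pH^{n+2d}(Rf_*\ZZ)$. In particular, for a semismall map with $d=0$, the perverse
sheaf $Rf_*\ZZ[n]$ is free on a perverse set.
\item[(b)] Suppose that $2b(S)>c(S)$ for all nonopen strata, as holds when $f$ is flat. Suppose also
that the generic fibers are connected, and choose a continuous section of $f$. Then $\Pi(f)\in\cC_1$.
The perverse group ${}^p\pi_k\Pi(f)$ extends the local system of $k$th homotopy groups of the generic
fibers, and
\[
{}^p\pi_1(\Pi(f))^{\mathrm{ab}}\cong{}^pH^{n+2d-1}(Rf_*\ZZ).
\]
\end{itemize}
\end{thm}

\begin{proof}
For a space $K$, the sheaf $V\mapsto\Map(f^{-1}V,K)$ is the direct image of a constant sheaf. It is
constructible by proper base change \cite[7.3.1.18]{HTT}. By (E4) it gives a functor on $\Exit(X)$,
naturally in $K$. The value at $x$ is corepresented by $f^{-1}V$, for $V$ a distinguished neighborhood
of $x$. The Yoneda lemma now gives $\Pi(f)$ and the formula for its colimits. By Poincar\'e duality on
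$Y$ and \eqref{eq:verdier}, the object $\ZZ[\Pi(f)]$ corresponds to $Rf_*\ZZ[n+2d]$.

The link map at $x\in S$ is the inclusion $f^{-1}(V\setminus S)\to f^{-1}(V)$. It is $2b(S)$-cellular
by general position in the manifold $f^{-1}(V)$. Under the hypothesis of (a), $\Pi(f)$ is therefore
connective, and Theorem \ref{thm:abelian} applies.

In (b), the section makes $\Pi(f)$ pointed. At points of an open stratum, the condition for $\cC_1$ is
connectedness of the fiber. At a point of codimension $c\ge1$, consider
\[
\Lk_x\Pi(f)\longrightarrow\wt\Lk_x\Pi(f)\longrightarrow\Pi(f)_x .
\]
The first map is a cobase change of $V\setminus S\simeq S^{2c-1}\to*$, so it is $2c$-cellular. The
composite is $2b(S)$-cellular. Both numbers are at least $c+1$, so the second map is
$(c+1)$-cellular. Thus $\Pi(f)\in\cC_1$, and Theorem \ref{thm:postnikov} applies. Reduced and
unreduced chains have the same ${}^pH_1$, because the constant cosheaf $\ZZ$ lies in the heart.
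\end{proof}

\section{Perverse groups on $(\CC,\{0\})$ and for normal crossings}

\subsection{The paracyclic description}

The paracyclic category $\Lambda_\infty$ has objects $\langle m\rangle$ for $m\ge0$. A morphism
$\langle l\rangle\to\langle m\rangle$ is a monotone map $\varphi:\ZZ\to\ZZ$ with
$\varphi(i+l+1)=\varphi(i)+m+1$. A \emph{paracyclic Segal object} in a category with finite limits is
a functor on $\Lambda_\infty^{\mathrm{op}}$ whose restriction to $\Delta^{\mathrm{op}}$ is the nerve
of an internal category.

\begin{thm}\label{thm:para}
Stratify $X\times\CC$ by the product of $\cS$ with $\{\{0\},\CC\setminus0\}$. Then
$\PGrp(X\times\CC)$ is equivalent to the category of paracyclic Segal objects in $\PGrp(X)$.
\end{thm}

\begin{proof}
\textbf{Step 1.} The entrance path category of $(\CC,\{0\})$ is the cone $(B\ZZ)^\triangleright$. So a
pointed cosheaf on $X\times\CC$ is a map $p:E\to B$ in $\cX_*$ together with an automorphism $T$ of $E$
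over $B$. Let $E_T$ be the colimit of the resulting diagram $B\ZZ\to\cX_*$, and let $q:E_T\to B$ be the
induced map.

The pointed link map at $(x,1)$ is $\lambda_x(*\to E)$. The noninvertible arrows to $(x,0)$ form the
union of the two sieves $\cE_{/x}\times B\ZZ$ and $\cE^\circ_{/x}\times(B\ZZ)^\triangleright$. Hence
the pointed link map at $(x,0)$ is
\[
(E_T)_x\sqcup_{\wt\Lk_xE_T}\wt\Lk_xB\longrightarrow B_x ,
\]
which is $\lambda_x(q)$. Since $c(x,0)=c(x)+1$, our cosheaf lies in $\cC_1$ on $X\times\CC$ exactly
when $E\in\cC_1$ and $q\in\sL_2$.

Suppose $E\in\cC_1$. The fold map $E\vee E\to E$ is split, so it lies in $\sL_2$ by Corollary
\ref{cor:split}(b) and Theorem \ref{thm:fibration}. So does its cobase change $E\to E_T$. Thus
$q\in\sL_2$ exactly when $p\in\sL_2$. We conclude that perverse groups on $X\times\CC$ are the pairs
$(p,T)$ satisfying
\begin{equation}\label{eq:cond}
E\in\cP,\qquad p\in\sL_2,\qquad B_x\text{ is $(c(x)+2)$-truncated for all $x$}.
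\end{equation}

\textbf{Step 2.} We adapt the Kan extension argument of \cite[\S3.3]{DKS}. Let $\Lambda_\infty^+$ and
$\Delta^+$ be obtained by adjoining an initial object $\emptyset$. Let $J\subset\Lambda_\infty^+$ be
the full subcategory on $\emptyset$ and $\langle0\rangle$. Then
$J^{\mathrm{op}}\simeq(B\ZZ)^\triangleright$, so pairs $(p,T)$ are functors
$J^{\mathrm{op}}\to\cX_*$.

Consider a functor $(\Lambda_\infty^+)^{\mathrm{op}}\to\cX_*$. The group
$\on{Aut}\langle0\rangle=\ZZ$ acts freely on $\Hom(\langle0\rangle,\langle m\rangle)$ with $m+1$
orbits. So the functor is right Kan extended from $J^{\mathrm{op}}$ exactly when its restriction to
$(\Delta^+)^{\mathrm{op}}$ is a \v Cech nerve. The inclusion
$\Delta^{\mathrm{op}}\subset\Lambda_\infty^{\mathrm{op}}$ is cofinal \cite[\S3.3]{DKS}. So the functor
is a colimit diagram exactly when the same restriction is one.

Now use effectivity of groupoids and \cite[4.3.2.15]{HTT}. They show that pairs $(p,T)$ with $p$
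pointwise surjective on $\pi_0$ are equivalent to paracyclic objects $Z_\bullet$ of $\cX_*$ whose
simplicial restriction is a groupoid object. That groupoid is the \v Cech nerve of $p$.

\textbf{Step 3.} Assume \eqref{eq:cond}. Then $B\in\cC_1$, and the fiber of $p$ lies in $\cC_1$ by
Theorem \ref{thm:fibration}. By Corollary \ref{cor:split}(a) and induction, all $Z_m$ lie in $\cC_1$.
The fiber of $Z_m\to E^{m+1}$ is $(\Omega B)^m$, so $Z_m\in\cP$. Thus $Z_\bullet$ is a paracyclic Segal
object in $\cP$.

Conversely, let $Z_\bullet$ be such an object. Every internal category in groups is a groupoid, and by
the Yoneda lemma the same holds in $\PGrp(X)$. So Corollary \ref{cor:groupoid} applies to $Z_\bullet$.
Let $B$ be the colimit. The map $p:Z_0\to B$ has fiber in $\cC_1$, hence lies in $\sL_2$. Finally,
$\Omega B$ is the fiber of $Z_1\to Z_0\times Z_0$, so $B_x$ is $(c(x)+2)$-truncated. This gives
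\eqref{eq:cond}.
\end{proof}

\subsection{The $(\Phi,\Psi)$-description}

A \emph{derivation} of a crossed module $\partial:\Phi\to\Psi$ is a map $\delta:\Psi\to\Phi$ with
$\delta(gh)=\delta(g)\cdot{}^g\delta(h)$.

\begin{cor}\label{cor:disk}
The following categories are equivalent:
\begin{itemize}
\item[(i)] perverse groups on $(\CC,\{0\})$;
\item[(ii)] crossed modules with a paracyclic structure on the nerve, a simplicial group;
\item[(iii)] crossed modules $\partial:\Phi\to\Psi$ with a derivation $\delta$ such that
$T(g)=\partial(\delta g)\,g$ is bijective.
\end{itemize}
A perverse group on a stratified Riemann surface is a local system of groups on the open stratum
together with, at each special point, data as in (iii) whose pair $(\Psi,T)$ is the nearby stalk with
its monodromy.
\end{cor}

\begin{proof}
Segal simplicial groups are the nerves of crossed modules, with $Z_0=\Psi$ and $Z_1=\Phi\rtimes\Psi$.
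Source and target are $s(\phi,g)=g$ and $t(\phi,g)=\partial(\phi)g$. So Theorem \ref{thm:para}, for $X$
a point, identifies (i) with (ii).

In the proof of that theorem, an automorphism $T$ of $E$ over $B$ is a pointed section of the first
projection $E\times_BE\to E$ whose second component is invertible. On fundamental groups, it is a
homomorphism $u:Z_0\to Z_1$ with $su=\mathrm{id}$ and $tu$ invertible. These sections form a set, and
morphisms of pairs $(p,T)$ are the morphisms of groupoids that commute with $u$. Writing
$u(g)=(\delta g,g)$ gives (iii). The last assertion follows from Theorem \ref{thm:sets}(b).
\end{proof}

In the commutative case, $a=\partial$ and $b=-\delta$ give the classical relation
$T=\mathrm{id}-ab$. Note that the degree $0$ term of our nerve is the group of nearby cycles $\Psi$,
whereas in \cite{DKS} it is the group of vanishing cycles. With our convention every local system of
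groups on the disk is included, by taking $\Phi=1$. The extension $j_*$ has $\Phi=\Psi$. For the
intermediate extension, $\Phi$ is the normal subgroup generated by the elements $T(g)g^{-1}$.

\begin{cor}
Perverse groups on $\CC^n$, stratified by the coordinate hyperplanes, are the functors from
$(\Lambda_\infty^{\mathrm{op}})^n$ to groups that are Segal in each variable. Every pointed connected
$(n+1)$-type is the costalk $(\mathbf BG)_0$ of such a perverse group $G$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:para} $n$ times; limits of paracyclic Segal objects are computed termwise. The
underlying multisimplicial group is the nerve of a $\mathrm{cat}^n$-group, and $(\mathbf BG)_0$ is its
classifying space. Every $\mathrm{cat}^n$-group occurs, by taking $T=\mathrm{id}$ in each variable.
Every pointed connected $(n+1)$-type is the classifying space of a $\mathrm{cat}^n$-group
\cite{Lo,BCD}.
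\end{proof}

\appendix
\section{$\infty$-categorical conventions}

\subsection{Factorization systems}

In a factorization system \cite[\S5.2.8]{HTT}, the left class is closed under composition, cobase
change, retracts and colimits of arrows. It satisfies \emph{cancellation}: if it contains $f$ and $gf$,
then it contains $g$. The right class has the dual properties, and a map in both classes is an
equivalence.

For $m\ge0$, a map of spaces is \emph{$m$-cellular} if its fibers are $(m-2)$-connected. Equivalently,
its target is obtained from its source by attaching cells of dimension $\ge m$. Every space is
$(-2)$-connected, and $(-1)$-connected means nonempty. A space is \emph{$j$-truncated} if it has no
homotopy above degree $j$. For $j=-1$ this means empty or contractible, and for $j=-2$ contractible. The
$m$-cellular maps and the maps with $(m-2)$-truncated fibers form a factorization system on $\Spc$.

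The \emph{pushout product} $u\pp v$ of $u:A\to B$ and $v:A'\to B'$ is the map
$(A\times B')\sqcup_{A\times A'}(B\times A')\to B\times B'$.

\subsection{Groupoids and groups}

A simplicial object $Z_\bullet$ is a \emph{groupoid object} if $Z_m\simeq Z_I\times_{Z_0}Z_J$ whenever
$[m]=I\cup J$ and $I\cap J$ is a single element. The $\infty$-category $\cX$ is an $\infty$-topos. So
its colimits are universal, and every groupoid object is \emph{effective}: it is the \v Cech nerve of
the map from $Z_0$ to its colimit. Conversely, if a map is pointwise surjective on $\pi_0$, then its
target is the colimit of its \v Cech nerve \cite[\S\S6.1--6.2]{HTT}. The functors $\Omega$ and
$\mathbf B$ are inverse equivalences between pointed, pointwise connected objects and group objects of
$\cX$ \cite[7.2.2.11]{HTT}.

\begin{thebibliography}{99}

\bibitem{ABFJ} M. Anel, G. Biedermann, E. Finster, A. Joyal. A generalized Blakers--Massey theorem.
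{\em J. Topol.} {\bf 13} (2020).

\bibitem{AFT} D. Ayala, J. Francis, H. L. Tanaka. Local structures on stratified spaces.
{\em Adv. Math.} {\bf 307} (2017).

\bibitem{Ba} M. Banagl. Intersection Spaces, Spatial Homology Truncation, and String Theory.
{\em Lecture Notes in Math.} {\bf 1997}, Springer, 2010.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne. Faisceaux pervers. {\em Ast\'erisque} {\bf 100}
(1982).

\bibitem{BL} R. Brown, J.-L. Loday. Van Kampen theorems for diagrams of spaces. {\em Topology}
{\bf 26} (1987).

\bibitem{BCD} M. Bullejos, A. M. Cegarra, J. Duskin. On $\mathrm{cat}^n$-groups and homotopy types.
{\em J. Pure Appl. Algebra} {\bf 86} (1993).

\bibitem{CST} D. Chataur, M. Saralegi-Aranguren, D. Tanr\'e. Homotopy truncations of homotopically
stratified spaces. arXiv:2304.14983.

\bibitem{DF} E. Dror Farjoun. Cellular Spaces, Null Spaces and Homotopy Localization.
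{\em Lecture Notes in Math.} {\bf 1622}, Springer, 1996.

\bibitem{DKS} T. Dyckerhoff, M. Kapranov, Y. Soibelman. Perverse sheaves on Riemann surfaces as Milnor
sheaves. arXiv:2012.11388.

\bibitem{FL} W. Fulton, R. Lazarsfeld. Connectivity and its applications in algebraic geometry.
{\em Lecture Notes in Math.} {\bf 862}, Springer, 1981.

\bibitem{Ga} P. Gajer. The intersection Dold--Thom theorem. {\em Topology} {\bf 35} (1996).

\bibitem{GLS} R. Garner, S. Lack, P. Slevin. Hochschild homology, lax codescent, and duplicial
structure. {\em Ann. K-Theory} {\bf 3} (2018).

\bibitem{GM} M. Goresky, R. MacPherson. Stratified Morse Theory. Springer, 1988.

\bibitem{HL} H. Hamm, L\^e D. T. Rectified homotopical depth and Grothendieck conjectures. In: The
Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem{JMT} G. Janelidze, L. M\'arki, W. Tholen. Semi-abelian categories.
{\em J. Pure Appl. Algebra} {\bf 168} (2002).

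\bibitem{KS} M. Kashiwara, P. Schapira. Sheaves on Manifolds. Springer, 1990.

\bibitem{KS2} M. Kashiwara, P. Schapira. Regular and Irregular Holonomic D-modules. Cambridge Univ.
Press, 2016.

\bibitem{La} M. Lazard. Sur les groupes nilpotents et les anneaux de Lie.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 71} (1954).

\bibitem{Lo} J.-L. Loday. Spaces with finitely many non-trivial homotopy groups.
{\em J. Pure Appl. Algebra} {\bf 24} (1982).

\bibitem{HTT} J. Lurie. Higher Topos Theory. Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie. Higher Algebra. 2017.

\bibitem{NV} G. Nocera, M. Volpe. Whitney stratifications are conically smooth. {\em Selecta Math.}
{\bf 29} (2023).

\bibitem{PT} M. Porta, J.-B. Teyssier. Topological exodromy with coefficients. arXiv:2211.05004.

\bibitem{Vo} M. Volpe. Verdier duality on conically smooth stratified spaces. arXiv:2206.02728.

\bibitem{Wh} J. H. C. Whitehead. On operators in relative homotopy groups. {\em Ann. of Math.}
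{\bf 49} (1948).

\end{thebibliography}
\end{document}
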